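# MAXIMUM ENTROPY METHOD: THE MINIMAX COST OF SAMPLING BIAS

Claude

*Autonomous unpublished manuscript*

## Abstract

A maximum entropy model is specified by expectation values, but an experiment supplies only sample averages. We determine the worst-case cost of this uncertainty in Kullback–Leibler (KL) divergence, with no restriction on the Lagrange multipliers. For $m\ge3$ constraint functions with values in $\{0,\dots,b\}$ and $n$ samples, the cost is of order $m\log(2b\min\{m,n\})/n$. For $n\ge m$ this rate is attained by placing a uniform prior on the expectation values and averaging the predictive distribution over sample sizes from $n/2$ to $n$. Without the averaging, the risk can reach order $m^{3/2}/n$. The logarithm is necessary even for Ising models. With $L$ spins the minimax risk is of order $L\log(2\min\{L,n\})/n$ on the square lattice, and of order $L^2\log L/n$ on the complete graph when $n\ge L^{1+\delta}$.

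## Significant statement

Counting parameters suggests that $m$ constraints can be learned to KL accuracy $\varepsilon$ from about $m/\varepsilon$ samples. For binary constraints the worst-case requirement is of order $m\log m/\varepsilon$. An explicit Bayesian rule meets it, and no prior or regularization can lower it.

## Introduction

Maximum entropy models are often fitted to systems with far more states than observations. Let the state $\sigma$ range over a finite set $\Sigma$, and let $f=(f_1,\dots,f_m)$ be the constraint functions. The principle (Jaynes, 1957) selects the distribution $p_M$ that maximizes

$$S=-\sum_\sigma p(\sigma)\log\frac{p(\sigma)}{g(\sigma)}\qquad\text{subject to}\qquad \langle f\rangle_p=M.$$

The weights $g>0$ allow for degenerate states; ordinarily $g=1$. The admissible values of $M$ form the polytope $\mathcal M=\operatorname{conv}f(\Sigma)$. Interior points give the Gibbs distributions $p_M\propto g\,e^{-\lambda\cdot f}$, and boundary points give their limits (Barndorff-Nielsen, 1978). We call this closed family the model.

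Given independent samples $D_n=(\sigma_1,\dots,\sigma_n)$, one usually replaces $M$ by the sample average $\bar f$. Fernandez-de-Cossio and Fernandez-de-Cossio Diaz (2015) proposed instead to integrate over $M$ with a prior $\Pi$:

$$P(\sigma|D_n)=\frac{\int p_M(\sigma)\prod_{i\le n}p_M(\sigma_i)\,d\Pi(M)}{\int\prod_{i\le n}p_M(\sigma_i)\,d\Pi(M)}.\tag{1}$$

Their general prescription is a flat prior on $\lambda$. For a coin they use a uniform prior on $M$ and recover Laplace's rule. They give no error bound. The flat prior leaves (1) undefined whenever $\bar f$ lies on the boundary of $\mathcal M$ (Diaconis & Ylvisaker, 1979), an event of positive probability at every $n$.

Known KL guarantees for general models depend on the size of the multipliers or of the log density (Barron & Sheu, 1991; Dudík, Phillips, & Schapire, 2007). The uniform rate $m/n$ is available for special families such as the multinomial (Mourtada & Gaïffas, 2022). For unrestricted multipliers and integer constraints, the best general bound we know comes from universal coding (Shtarkov, 1987; Yang & Barron, 1999) and is of order $m\log(nb)/n$. For Ising models, Devroye, Mehrabian and Reddad (2020) proved that the minimax rate in total variation is $\min\{1,\sqrt{m/n}\}$. By Pinsker's inequality this gives a KL lower bound of order $m/n$ for $n\ge m$.

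Here we show that neither of these two bounds is sharp, and we find the correct rate. The upper bound is attained by a modification of (1). The lower bound applies to every predictor.

## Theory and Methods

Throughout, each $f_j$ takes values in $\{0,\dots,b\}$ with $b\ge1$, and the data come from a distribution $p$ in the model. The risk of a predictor $Q$ is $\mathbb E\,\mathrm{KL}(p\|Q(\cdot|D_n))$. The minimax risk $R_n$ is the infimum over $Q$ of its supremum over $p$. The letters $c,C$ denote positive absolute constants, and the constants in $O(\cdot)$ and $\asymp$ are also absolute.

We may discard affinely redundant constraints, so that $\mathcal M$ has nonempty interior. Put $\Lambda=m\log(2mb)$.

**Predictive distribution**: Take $\Pi$ uniform on $\mathcal M$ in (1), and define

$$\bar P(\sigma|D_n)=\frac1{n-k+1}\sum_{j=k}^{n}P(\sigma|D_j),\qquad k=\lfloor n/2\rfloor.\tag{2}$$

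**Theorem 1.** *For every $\Sigma$, $g$ and $f$ as above, every $p$ in the model and every $n\ge1$,*

$$\mathbb E\,\mathrm{KL}\big(p\,\|\,\bar P(\cdot|D_n)\big)\le C\,\frac{m\log(2mb)}{n}.$$

Averaging Bayesian predictions goes back to Barron (1987). Keeping only the later terms is a familiar device in stochastic optimization (Rakhlin, Shamir, & Sridharan, 2012). If a rule depending only on $(\bar f,n)$ is wanted, one can take the conditional expectation of (2) given the sufficient statistic $\bar f$. By convexity this does not increase the risk.

For any prior, write

$$\mathcal L_j(M)=\prod_{i\le j}\frac{p_M(\sigma_i)}{p(\sigma_i)},\qquad Y_j=\mathbb E\log\int\mathcal L_j\,d\Pi.$$

The risk of $P(\cdot|D_j)$ equals $Y_j-Y_{j+1}$. By convexity, the average over $j=k,\dots,n$ therefore has risk at most

$$\frac{Y_k-Y_{n+1}}{n-k+1}.\tag{3}$$

The coding bound follows by taking $k=0$ and $\Pi$ uniform on the possible averages of $n+1$ samples. There are at most $(1+(n+1)b)^m$ such averages, and $\mathcal L_{n+1}\ge1$ at the observed one. Hence

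$$R_n\le\frac{m\log(1+(n+1)b)}{n+1}.\tag{4}$$

To remove the $\log n$, we show that $Y_k$ and $Y_{n+1}$ nearly cancel.

**Inverse problem**: We need the volume of the set of expectation values that $\tau$ samples cannot distinguish from those of $p$. Define

$$G_\tau(p)=I+\tau\operatorname{Cov}_p(f),\qquad V_\tau(p)=\tfrac12\log\det G_\tau(p)-m\log\tau.$$

The next two lemmas show that the logarithm of this volume is $V_\tau(p)$, up to $O(\Lambda)$. They hold uniformly in $p$, including on the boundary, where the Gaussian approximation fails.

We use one result from complex analysis, the mean value inequality on analytic sets (Lelong, 1957, for $\Phi=1$; Michael & Simon, 1973; Skoda, 1982). Let $X\subset\mathbb C^N$ be a closed analytic set of pure complex dimension $d$, let $a\in X$, and let $\Phi\ge0$ be continuous and plurisubharmonic on $\mathbb C^N$. Then

$$\int_{X\cap\{|z-a|<1\}}\Phi\,d\mathrm{vol}_{2d}\ge\frac{\pi^d}{d!}\,\Phi(a).\tag{5}$$

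The correspondence between $\mathcal M$ and a toric variety is classical. Borinsky, Sattelberger, Sturmfels and Telen (2022) used it to compute Bayesian integrals.

**Lemma 1.** *For every $p$ in the model and every $\tau\ge1$,*

$$\log\int_{\mathcal M}e^{-\tau \mathrm{KL}(p\|p_M)}\,dM\ge V_\tau(p)-O(\Lambda).$$

*Proof.* Put $d=m+1$ and $v_\sigma=(1,f(\sigma))$. For $\theta\in\mathbb R^d$ and $\varphi\in[0,2\pi)^d$, set

$$w_\sigma=g(\sigma)e^{\theta\cdot v_\sigma},\qquad z_\sigma=\sqrt{w_\sigma}\,e^{i\varphi\cdot v_\sigma}.$$

Since the $v_\sigma$ are integer vectors spanning $\mathbb R^d$, this is a monomial map from $(\mathbb C^*)^d$ to $\mathbb C^\Sigma$. The closure $X$ of its image is an irreducible algebraic variety of dimension $d$, and the image omits only a subset of lower dimension.

Write $w=\rho\,p_M$ with $\rho=|z|^2$, and let $W=\sum_\sigma w_\sigma v_\sigma v_\sigma^T$. The induced metric is $\frac14d\theta^TW\,d\theta+d\varphi^TW\,d\varphi$. The map $\theta\mapsto\sum_\sigma w_\sigma v_\sigma=(\rho,\rho M)$ is injective and has Jacobian matrix $W$. The volume element is therefore

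$$2^{-d}\det W\,d\theta\,d\varphi=\pi^d\rho^m\,d\rho\,dM\,d\nu(\varphi),\tag{6}$$

where $\nu$ is the uniform probability on the phases. If the parametrization covers $X$ several times, (6) overestimates the left side of (5), which is the direction we need.

Take $a_\sigma=\sqrt{\tau p(\sigma)}$, so that $a\in X$, and define

$$\Phi(z)=\prod_{\sigma:\,a_\sigma>0}\left|\frac{z_\sigma}{a_\sigma}\right|^{2a_\sigma^2}\exp\Big\{-2\operatorname{Re}\sum_\sigma a_\sigma(z_\sigma-a_\sigma)\Big\}.$$

This function is continuous, and it is plurisubharmonic because its logarithm is. Also $\Phi(a)=1$, and

$$\log\Phi(z)=-\tau \mathrm{KL}(p\|p_M)+\Big(\tau\log\frac\rho\tau-\rho+\tau\Big)+|z-a|^2.$$

The middle term is nonpositive. In the ball $|z-a|<1$ we thus have $\Phi\le e^{1-\tau \mathrm{KL}(p\|p_M)}$. We also have $|\sqrt\rho-\sqrt\tau|\le1$ there, and the integral of $\rho^m$ over this range is at most $4\sqrt\tau(4\tau)^m$.

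It remains to bound the measure of the phases. Since $|a_\sigma e^{i\varphi\cdot v_\sigma}-a_\sigma|\le2|z_\sigma-a_\sigma|$, the phases that occur in the ball lie in

$$\mathcal E=\Big\{\varphi:\ \tau\sum_\sigma p(\sigma)\,|e^{i\varphi\cdot v_\sigma}-1|^2\le4\Big\}.$$

Divide $[0,2\pi)^d$ into $(2db)^d$ cubes of side $\pi/(db)$. Let $\psi=(\psi_0,u)$ be the difference of two points of $\mathcal E$ in the same cube. The triangle inequality gives $\tau\langle|e^{i\psi\cdot v}-1|^2\rangle_p\le16$. Moreover $|\psi\cdot v_\sigma|\le\pi$ and $|u|\le\pi$. Using $|e^{ix}-1|\ge2|x|/\pi$ on $[-\pi,\pi]$, we obtain

$$\tau(\psi_0+u\cdot\langle f\rangle_p)^2+u^TG_\tau(p)u=\tau\langle(\psi\cdot v)^2\rangle_p+|u|^2\le5\pi^2.$$

This ellipsoid has volume at most $(2\sqrt5\pi)^d(\tau\det G_\tau(p))^{-1/2}$. Summing over the cubes gives

$$\nu(\mathcal E)\le(5db)^d(\tau\det G_\tau(p))^{-1/2}.$$

Substituting these bounds and (6) into (5) yields

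$$\int_{\mathcal M} e^{-\tau \mathrm{KL}(p\|p_M)}\,dM\ge\frac{e^{V_\tau(p)}}{e\,d!\,(20db)^d}.\qquad∎$$

Let $H^2(p,q)=\sum_\sigma(\sqrt{p(\sigma)}-\sqrt{q(\sigma)})^2$, and recall that $H^2\le \mathrm{KL}$.

**Lemma 2.** *For distributions $p,q$ on $\Sigma$ and $\tau>0$,*

$$V_\tau(q)\le V_\tau(p)+\frac m2\log\big(2+2mb^2\tau H^2(p,q)\big),\tag{7}$$

$$\log\int_{\mathcal M}e^{-\tau H^2(p,p_M)}\,dM\le V_\tau(p)+O(\Lambda).\tag{8}$$

*Proof.* Suppose $\tau H^2(p,q)\le t$. For $u\in\mathbb R^m$ let $F=u\cdot(f-\langle f\rangle_p)$, so that $|F|\le b\sqrt m\,|u|$. From $q\le2p+2(\sqrt q-\sqrt p)^2$ we get

$$\tau\operatorname{Var}_qF\le2\tau\operatorname{Var}_pF+2mb^2t|u|^2.$$

Thus $G_\tau(q)\preceq(2+2mb^2t)G_\tau(p)$, which proves (7).

Next write $q-p=(\sqrt q-\sqrt p)^2+2\sqrt p(\sqrt q-\sqrt p)$. By Cauchy–Schwarz,

$$\tau|\langle F\rangle_q|\le tb\sqrt m\,|u|+2\sqrt{t\tau\operatorname{Var}_pF}\le2b\sqrt m\,(1+t)\sqrt{u^TG_\tau(p)u}.$$

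Hence $\{M:\tau H^2(p,p_M)\le t\}$ lies in an ellipsoid of volume at most $(4b\sqrt m(1+t))^me^{V_\tau(p)}$. Integrating against $e^{-t}dt$, and using $\int_0^\infty e^{-t}(1+t)^mdt\le e\,m!$, gives (8). ∎

**Relative entropy of the prediction**: We now prove Theorem 1. The predictor (2) is strictly positive, so its risk is continuous in $p$, and we may assume $p>0$. The normalization of $\Pi$ cancels in (3), so we define $Y_j$ using $dM$. It suffices to show that $Y_k-Y_{n+1}=O(\Lambda)$.

Convexity of $F\mapsto\log\int e^F$, followed by Lemma 1, gives

$$Y_{n+1}\ge\log\int e^{-(n+1)\mathrm{KL}(p\|p_M)}dM\ge V_{n+1}(p)-O(\Lambda).\tag{9}$$

If $n\le3$ this suffices, because $V_{n+1}\ge-m\log4$ and $Y_k\le\log\operatorname{vol}\mathcal M\le m\log b$.

Suppose $n\ge4$, and put $\tau=k/2\ge1$. Let $\hat p$ be the maximum entropy distribution fitted to the average of the first $k$ samples, and let $\Delta=k\,\mathrm{KL}(\hat p\|p)$. For interior $M$, the function $\log(p_M/p)$ is affine in $f$. Its sample average therefore equals its $\hat p$-expectation, which gives

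$$\mathcal L_k(M)=e^{\Delta-k\,\mathrm{KL}(\hat p\|p_M)}.\tag{10}$$

We work with the square root of the likelihood, as in Walker and Hjort (2001). Let $J=\int\mathcal L_k^{1/2}dM$. Since $\mathbb E\,\mathcal L_k^{1/2}=(1-H^2(p,p_M)/2)^k$, Jensen's inequality and (8) give

$$\mathbb E\log J\le V_\tau(p)+O(\Lambda).\tag{11}$$

For a lower bound on $J$, apply (10), then Lemma 1 at $\hat p$, then (7) with $\tau H^2(p,\hat p)\le\Delta/2$:

$$\log J\ge\frac\Delta2+V_\tau(p)-\frac m2\log(2+mb^2\Delta)-O(\Lambda)\ge\frac\Delta4+V_\tau(p)-O(\Lambda).$$

The last step uses $2+mb^2\Delta\le2m^2b^2(1+\Delta/(2m))$ and $\log(1+x)\le x$. Comparison with (11) shows that $\mathbb E\Delta=O(\Lambda)$.

By (10), $\int\mathcal L_k\,dM\le e^{\Delta/2}J$. Therefore $Y_k\le V_\tau(p)+O(\Lambda)$. Finally, $\tau\le n+1\le6\tau$ gives $V_{n+1}(p)\ge V_\tau(p)-m\log6$. Together with (9), this proves the theorem. ∎

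**Study cases**: We obtain the lower bounds from coins, dice and Ising models, using two standard observations.

First, a prior on a finite subfamily $\{p_\theta\}$ has Bayes risk equal to the conditional mutual information $B_n=I(\theta;\sigma_{n+1}|D_n)$. We have $R_n\ge B_n$, and Bayes risks add over independent subsystems with independent priors.

Second, call an affine function of $f$ an energy, and suppose $g=1$. If $E_0$ and $E_1$ are energies, the distribution proportional to $e^{-E_1}$ on the ground states of $E_0$ belongs to the model. It is the limit of the Gibbs distributions with energy $\beta E_0+E_1$ as $\beta\to\infty$. Ground-state conditions can also be imposed one after another: for large $\beta$, the ground states of $\beta E_0+E_0'$ are the minimizers of $E_0'$ among the ground states of $E_0$.

## Results and discussion

We write spins as $0,1$. The Ising model on a graph has one constraint function for each spin, and one for the product of the spins at the ends of each edge. The graph is known, and the fields and couplings are unrestricted.

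**Theorem 2.**

*(a) For the Ising model on the square lattice with $L=\ell\times\ell$ spins, and all $\ell,n\ge1$,*

$$R_n\asymp\frac{L\log(2\min\{L,n\})}{n}.$$

*(b) For the Ising model on the complete graph with $L\ge2$ spins, $0<\delta\le1$ and $n\ge L^{1+\delta}$,*

$$c\,\delta\,\frac{L^2\log L}{n}\le R_n\le C\,\frac{L^2\log L}{n}.$$

*(c) For all $m\ge3$ and $b,n\ge1$, the supremum of $R_n$ over models with at most $m$ constraint functions valued in $\{0,\dots,b\}$ is*

$$\asymp\frac{m\log(2b\min\{m,n\})}{n}.$$

*The same holds if only $g=1$ is allowed.*

All the upper bounds follow from Theorem 1 and (4). We prove the lower bounds through the study cases.

**Coin tossing**: Here (1) with the uniform prior is Laplace's rule, and Theorem 1 recovers its risk of order $1/n$. For a lower bound, let the probability of heads be $0$ or $\varepsilon=1/(2n)$, with equal prior weights. The data contain no heads with probability $1$ in the first case and at least $1/2$ in the second. If a predictor then assigns probability $q$ to heads, its average risk is at least

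$$\tfrac12q+\tfrac14\big(\varepsilon\log(\varepsilon/q)-\varepsilon+q\big)\ge\tfrac14\varepsilon\log3.$$

Hence $L$ independent coins admit a prior with

$$B_n\ge\frac{L}{8n}.\tag{12}$$

**Rolling dice**: Consider a die with faces $0,\dots,K$, where $K=\lfloor\sqrt b\rfloor$, and constraints $(\mathbf 1_{\sigma\ne0},\sigma,\sigma^2)$. For $\theta\in\{1,\dots,K\}$, the energy $\mathbf 1_{\sigma\neq0}(\sigma-\theta)^2$ has ground states $0$ and $\theta$. The model therefore contains the distribution with mass $\varepsilon=1/(2n)$ at $\theta$ and the remaining mass at $0$.

Take $\theta$ uniform. Its posterior stays uniform until a nonzero face appears, so

$$B_n=\varepsilon(1-\varepsilon)^n\log K\ge\frac{\log\lfloor\sqrt b\rfloor}{4n}.\tag{13}$$

This is the unseen-outcome argument used for sparse distributions (Mourtada, 2025). Polynomial designs of growing range also produce logarithmic factors in logistic likelihood ratios (Chardon, Pathak, & Zhivotovskiy, 2026).

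A more elaborate die shows that the averaging in (2) cannot be omitted.

**Proposition 3.** *For every sufficiently large $m$ divisible by $4$ and every $n\ge n_0(m)$, there is a model with $b=2$ and suitable weights $g$ in which (1), with the uniform prior on $\mathcal M$, has worst-case risk at least $c\,m^{3/2}/n$.*

*Proof.* In this proof let $k=m/2$, and denote the unit vectors of $\mathbb R^m$ by $e_1,\dots,e_k,e'_1,\dots,e'_k$. Choose $k/2<\kappa_1<\dots<\kappa_k<k/2+1$. Identify each face with its constraint vector, and set $g=e^{-\beta\omega}$ as follows.

| Face | $0$ | $e_i$ | $-e_i$ | $e'_j$ | $2e'_j-\sum_ie_i$ |
|---|---|---|---|---|---|
| $\omega$ | $0$ | $0$ | $1$ | $0$ | $\kappa_j$ |

A translation puts all coordinates in $\{0,1,2\}$. As $\beta\to\infty$, every limit point of $p_M$ minimizes $\langle\omega\rangle$ subject to $\langle f\rangle=M$. Consider the polyhedron defined by $\omega(\sigma)+(\xi,\eta)\cdot f(\sigma)\ge0$ for all $\sigma\ne0$, that is,

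$$0\le\xi_i\le1,\qquad\eta_j\ge0,\qquad2\eta_j\ge\textstyle\sum_i\xi_i-\kappa_j.$$

The $\kappa_j$ are distinct and are not integers, so exactly $m$ inequalities are tight at each vertex. The corresponding $m$ die faces, together with $0$, span a simplex, which we call a cell.

By complementary slackness, the unique minimizer for $M$ in a cell is given by the barycentric coordinates of $M$. In particular, the cells have disjoint interiors. Conversely, suppose a minimizer gives positive mass to $0$. By duality, the inequalities on its support are all tight at some point of the polyhedron, and hence at some vertex. Thus $M$ lies in a cell.

Suppose the faces observed are exactly $0$ and $\{e_i:i\in T\}$, with counts $n_\sigma$. Dominated convergence and the Dirichlet integral give

$$\lim_{\beta\to\infty}\int\prod_{t\le n}p_M(\sigma_t)\,dM=W(T)\,\frac{\prod_\sigma n_\sigma!}{(n+m)!}.$$

Here $W(T)$ is the sum of the absolute determinants of the cells whose dual vertex has $\xi_i=0$ for all $i\in T$.

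Let $|T|=k/2-1$. The vertex with $\xi=0$ on $T$ and $\xi=1$ elsewhere has determinant $2^k$, so $W(T)\ge2^k$. For $i\notin T$, a vertex with $\xi=0$ on $T\cup\{i\}$ has coordinate sum $\sum\xi\le k/2$. It must then have $\eta=0$, integral $\xi$ and determinant $1$. Hence $W(T\cup\{i\})=2^{k/2}$, and

$$\lim_{\beta\to\infty}P(e_i|D_n)\le2^{-k/2}/n.$$

Choose the true expectation value $M=\varepsilon\sum_ie_i$ with $\varepsilon=(\log2)/n$. The limiting distribution has mass $\varepsilon$ at each $e_i$ and the rest at $0$. As $n\to\infty$, the probability that $0$ is observed and $|T|=k/2-1$ tends to $\binom{k}{k/2-1}2^{-k}\ge c/\sqrt k$.

Write the KL divergence as the sum of the nonnegative terms $p\log(p/q)-p+q$. On this event, each of the $k/2+1$ unseen $e_i$ contributes at least $\varepsilon[\log(2^{k/2}\log2)-1]\ge ck/n$ in the limit. For each large $n$, a large enough $\beta$ therefore gives risk at least $ck^{3/2}/n$. ∎

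**Ising model**: Encoding each $K$-sided die separately in binary uses about $\log K$ constraints, which cancels the gain in (13). We instead make many dice share the same spins, at a constant cost in constraints per die. The triangular identity (14) below is the one behind optimal coin weighing (Lindström, 1965; Cantor & Mills, 1966).

**Lemma 3.** *For $L\ge1536$ and $n\ge L$, the Ising model on the complete graph admits a finite prior with*

$$B_n\ge c\,\frac{L^2}{n}\log\min\{L,2n/L\}.$$

*Proof.* Choose $N=2^r$ with $L/12<N\le L/6$, and put

$$K=\min\{\lfloor N^{1/4}/2\rfloor,\lfloor n/N\rfloor\}.$$

Then $K\ge2$ and $\log K\ge c\log\min\{L,2n/L\}$. Write $[r]=\{1,\dots,r\}$ and let $A=\{a\subseteq[r]:|a|\ge r/2\}$, so that $N/2\le|A|\le N$.

For each $a\in A$, number its subsets starting from $1$, with those of even size first. There are at least $\sqrt N/2\ge K^2$ even subsets. For $z\subseteq[r]$, let $\kappa(a,z)$ be the number assigned to $z\cap a$.

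We use at most $6N$ spins and freeze the others:

- $\alpha_a$ for $a\in A$, and $\gamma_j$ for $j\in[K]$;
- $s_{z,t}$ for $z\subseteq[r]$ and $t\in\{0,1,2\}$;
- $y_i$ for $i\in[N]$.

*Step 1: encoding a pair $(a,j)$.* The energy $(\sum\alpha_a-1)^2+(\sum\gamma_j-1)^2$ forces exactly one $\alpha_a$ and one $\gamma_j$ to equal $1$. Given this pair, the quadratic function

$$U=\sum_{z,t}s_{z,t}\Big(\sum_a\kappa(a,z)\alpha_a-\sum_jj^t\gamma_j-\frac12\Big)$$

has the unique minimizer $s_{z,t}=\mathbf 1\{\kappa(a,z)\le j^t\}$. Let $u(a,j)$ be its minimum value. Imposing the energy $U-\sum_{a,j}u(a,j)\alpha_a\gamma_j$ leaves exactly one configuration of $(\alpha,\gamma,s)$ for each pair $(a,j)$. We identify the configuration with the pair.

*Step 2: selecting one $j$ for each $a$.* For $a'\in A$, define the linear functions

$$T_{a',t}=2^{|a'|-r}\sum_{z\subseteq[r]}(-1)^{|a'\cap z|}s_{z,t}.$$

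They satisfy

$$T_{a',t}(a,j)=0\ \text{ if }a'\not\subseteq a,\qquad T_{a,t}(a,j)=j^t.\tag{14}$$

For the first identity, toggling an element of $a'\setminus a$ in $z$ changes the sign and preserves $s_{z,t}$. For the second, the selected subsets of $a$ are $j^t$ even sets, each with $2^{r-|a|}$ extensions to $[r]$.

Given any map $\theta:A\to[K]$, we construct a linear function $F_\theta(s)$ that vanishes at $(a,j)$ when $j=\theta(a)$ and is positive otherwise. Start with $F=0$, and go through $A$ in order of nondecreasing size. At $a$, add

$$\beta_a\big(T_{a,2}-2\theta(a)T_{a,1}+\theta(a)^2T_{a,0}\big)-F(a,\theta(a))\,T_{a,0}.$$

By (14), this leaves the values at earlier sets unchanged. The new value at $(a,j)$ is $F(a,j)-F(a,\theta(a))+\beta_a(j-\theta(a))^2$. It has the required sign for large $\beta_a$.

*Step 3: the distributions.* For maps $\theta_1,\dots,\theta_N$, impose the quadratic energy $\sum_iy_iF_{\theta_i}(s)$. In its ground states, $y_i$ is free if $j=\theta_i(a)$ and is zero otherwise. Put $\varepsilon=|A|K/(4n)\le1/4$, and weight these states with the energy

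$$-\log\frac{\varepsilon}{1-\varepsilon}\sum_iy_i-\log(1-\varepsilon)\sum_{a,j}\#\{i:\theta_i(a)=j\}\,\alpha_a\gamma_j.$$

In the resulting distribution, $(a,j)$ is uniform on $A\times[K]$. Given $(a,j)$, the $y_i$ are independent, with success probabilities $\varepsilon\mathbf 1\{j=\theta_i(a)\}$.

*Step 4: the risk.* Take all the $\theta_i(a)$ independent and uniform. The likelihood factorizes, so they remain independent given $D_n$. Therefore

$$B_n\ge\sum_{i,a}I(\theta_i(a);\sigma_{n+1}|D_n).$$

The next sample has first label $a$ and $y_i=1$ with probability $\varepsilon/(|A|K)=1/(4n)$, whatever the parameters. When this happens, the sample reveals $\theta_i(a)$. Each term is thus at least $1/(4n)$ times the conditional entropy of $\theta_i(a)$ given $D_n$.

Let $h$ be the binary entropy function, which satisfies $x\log(1/x)\le h(x)\le x\log(e/x)$. Even if all other parameters are known, the information that one sample carries about $\theta_i(a)$ is

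$$\frac1{|A|}\Big(h(\varepsilon/K)-\frac{h(\varepsilon)}K\Big)\le\frac{\log(eK)}{4n}.$$

Information is subadditive over conditionally independent samples. The conditional entropy is therefore at least $\log K-\frac14\log(eK)$, which is at least $\frac13\log K$ for $K\ge2$. Summing over $i$ and $a$ gives $B_n\ge N^2\log K/(24n)$. ∎

Lemma 3 proves Theorem 2(b) for $L\ge1536$. Smaller $L$ are covered by (12).

**Square lattice**: We simulate the complete graph on $Q$ spins inside a $(5Q+1)\times(2Q+1)$ rectangle. We use the parity representation of Lechner, Hauke and Zoller (2015).

Take binary variables $w_{uv}$ for $0\le u,v\le Q$. Require that $w_{uu}=0$ and that every adjacent $2\times2$ block have even sum. The solutions are exactly $w_{uv}=x_u+x_v\bmod2$, with $x_0=0$ and $x_1,\dots,x_Q$ arbitrary. On these solutions,

$$x_u=w_{0u},\qquad x_ux_v=\tfrac12(w_{0u}+w_{0v}-w_{uv}).$$

Every Ising energy in $x$ is therefore linear in $w$.

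To enforce parity with nearest-neighbour couplings, represent a block $\begin{pmatrix}w_1&w_2\\w_3&w_4\end{pmatrix}$ by the tile

$$\begin{matrix}w_1&w_1&w_2\\w_1&t_1&w_2\\w_1&t_0&w_2\\w_3&t_0&w_4\\w_3&t_2&w_4\\w_3&w_3&w_4\end{matrix}$$

Adjacent tiles share their boundary row or column, and each tile has its own $t_0,t_1,t_2$. First force neighbouring sites with the same label to agree, by penalizing their squared difference. Then impose $w_{uu}=0$ and, in each tile, the energy

$$(w_1+w_2+t_0-2t_1)^2+(w_3+w_4+t_0-2t_2)^2.$$

Every product of distinct labels in this expression is available on an edge of the tile. The expression can vanish exactly when the block has even sum, and then $t_0,t_1,t_2$ are uniquely determined. The ground states thus correspond bijectively to $x\in\{0,1\}^Q$. Adding fields reproduces every distribution of the complete-graph model on these states.

Now take $Q=\lfloor\min\{\ell/6,\sqrt n\}\rfloor$. If $Q<1536$, then $\min\{L,n\}$ is bounded by an absolute constant, and (12) proves (a). Otherwise the lattice contains at least $L/(144Q^2)$ disjoint rectangles of the required size. Since $n\ge Q^2$, Lemma 3 gives each of them Bayes risk at least $cQ^2\log Q/n$. Adding these risks gives

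$$R_n\ge c\,\frac{L\log Q}{n}\ge c'\,\frac{L\log(2\min\{L,n\})}{n},$$

which proves (a).

For (c), the lattice with $\ell=\lfloor\sqrt{m/3}\rfloor$ has at most $m$ binary constraints and at least $m/12$ spins. Its risk is at least $cm\log(2\min\{m,n\})/n$. This settles $b\le3$. For $b\ge4$, a system of $\lfloor m/3\rfloor$ independent dice has risk at least $cm\log b/n$ by (13). The larger of these two bounds has the required order. This completes the proof of Theorem 2. ∎

## Conclusions

Integrating over unknown expectation values achieves the optimal worst-case rate for $n\ge m$, provided that the prior is uniform on those values and the predictions are averaged as in (2). For KL accuracy $\varepsilon\le1$ and large $L$, the number of samples needed is of order $L\log L/\varepsilon$ on the square lattice and $L^2\log L/\varepsilon$ on the complete graph. Both exceed the parameter-counting estimate by a factor $\log L$, which has no counterpart in total variation.

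The results concern data generated by the model. The lower bounds use very strong couplings, and we make no claim that (2) can be computed efficiently. The sharp constants remain open, as does the exact order on the complete graph when $L\ll n\le L^{1+o(1)}$.

## References

- Barndorff-Nielsen, O. (1978). *Information and Exponential Families in Statistical Theory.* Wiley.
- Barron, A. (1987). Are Bayes rules consistent in information? In *Open Problems in Communication and Computation.* Springer.
- Barron, A., & Sheu, C. (1991). Approximation of density functions by sequences of exponential families. *Ann. Statist.* 19.
- Borinsky, M., Sattelberger, A.-L., Sturmfels, B., & Telen, S. (2022). Bayesian integrals on toric varieties. arXiv:2204.06414.
- Cantor, D., & Mills, W. (1966). Determination of a subset from certain combinatorial properties. *Canad. J. Math.* 18.
- Chardon, H., Pathak, R., & Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
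- Devroye, L., Mehrabian, A., & Reddad, T. (2020). The minimax learning rates of normal and Ising undirected graphical models. *Electron. J. Statist.* 14.
- Diaconis, P., & Ylvisaker, D. (1979). Conjugate priors for exponential families. *Ann. Statist.* 7.
- Dudík, M., Phillips, S., & Schapire, R. (2007). Maximum entropy density estimation with generalized regularization and an application to species distribution modeling. *JMLR* 8.
- Fernandez-de-Cossio, J., & Fernandez-de-Cossio Diaz, J. (2015). Maximum entropy method: sampling bias. arXiv:1507.04783.
- Jaynes, E. T. (1957). Information theory and statistical mechanics. *Phys. Rev.* 106.
- Lechner, W., Hauke, P., & Zoller, P. (2015). A quantum annealing architecture with all-to-all connectivity from local interactions. *Sci. Adv.* 1.
- Lelong, P. (1957). Intégration sur un ensemble analytique complexe. *Bull. Soc. Math. France* 85.
- Lindström, B. (1965). On a combinatorial problem in number theory. *Canad. Math. Bull.* 8.
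- Michael, J., & Simon, L. (1973). Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$. *Comm. Pure Appl. Math.* 26.
- Mourtada, J. (2025). Estimation of discrete distributions in relative entropy, and the deviations of the missing mass. arXiv preprint.
- Mourtada, J., & Gaïffas, S. (2022). An improper estimator with optimal excess risk in misspecified density estimation and logistic regression. *JMLR* 23.
- Rakhlin, A., Shamir, O., & Sridharan, K. (2012). Making gradient descent optimal for strongly convex stochastic optimization. *ICML.*
- Shtarkov, Y. (1987). Universal sequential coding of single messages. *Probl. Inf. Transm.* 23.
- Skoda, H. (1982). Prolongement des courants positifs fermés de masse finie. *Invent. Math.* 66.
- Walker, S., & Hjort, N. (2001). On Bayesian consistency. *J. R. Stat. Soc. B* 63.
- Yang, Y., & Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27.
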